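\documentclass{amsart}

\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Stab}{\mathsf{S}}
\newcommand{\critFE}{\rho_{\mathtt{FE}}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\DeclarePairedDelimiter\ii{\llbracket}{\rrbracket}
\newcommand{\tvnorm}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of cutoff for activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Johnson, Junge, and Meisel showed that activated random walk on an interval, driven uniformly or at the center, has cutoff at the critical density. We give a short proof of their theorem, exponential error bounds included, that does not use layer percolation. It contains an elementary proof of the exponential upper tail of the stationary density, which answers a question of Forien.
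\end{abstract}

\maketitle

\section{Introduction}

A system that is fed slowly and leaks at its boundary may settle at a critical point with no tuning of parameters. Bak, Tang, and Wiesenfeld named this phenomenon self-organized criticality \cite{BTW}. One of its basic models is \emph{activated random walk} (ARW). Each particle is either active or asleep. An active particle takes simple random walk steps at rate~$1$ and, while it has its site to itself, falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays put until another particle arrives and wakes it. On $\ZZ$ there is a critical density $\critFE=\critFE(\lambda)$: an ergodic configuration of active particles almost surely fixates if its density is below $\critFE$ and stays active if its density is above \cite{RSZ}.

The \emph{driven-dissipative chain} lives on $V=\ii{1,n}:=\{1,\ldots,n\}$, with $0$ and $n+1$ forming a sink that removes particles. It starts from any $\sigma_0\in\{\s,0,1,\ldots\}^V$, where $\s$ stands for one sleeping particle and an integer for that many active ones. To obtain $\sigma_t$ from $\sigma_{t-1}$, add an active particle at a site $u_t$ and run ARW until no active particle is left. Under \emph{uniform driving} the $u_t$ are uniform on $V$, independently of each other and of the dynamics. Under \emph{central driving} $u_t=\ceil{n/2}$. The stationary distribution $\pi$ is the same in both cases \cite{LL}. The following theorem settled a conjecture of Levine and Liang \cite{LL} in dimension one.

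\begin{thm}[Hoffman, Johnson, Junge, and Meisel {\cite[Theorem~1.1]{HJJM}}]\label{thm:mix}
Fix $\lambda\in(0,\infty)$ and $\epsilon>0$, and let the driving be uniform or central. There are $c,C>0$ such that the following hold for every $n\geq1$. If $t>(\critFE+\epsilon)n$, then for every $\sigma_0$,
\begin{equation}\label{eq:upper}
  \tvnorm{\P(\sigma_t\in\cdot)-\pi}\leq Ce^{-cn}.
\end{equation}
If $t<(\critFE-\epsilon)n$ and $\sigma_0$ is empty, then
\begin{equation}\label{eq:lower}
  \tvnorm{\P(\sigma_t\in\cdot)-\pi}\geq 1-Ce^{-cn}.
\end{equation}
\end{thm}

The purpose of this paper is to give a simpler proof. We first say what is taken from the literature, and then compare the old and new arguments.

\subsection{Self-organized criticality and the density conjecture}

Let $S_n$ be the number of particles in a sample from $\pi$ on $\ii{1,n}$. The \emph{density conjecture} asserts that the chain finds the critical density by itself:
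\begin{equation}\label{eq:density}
  \lim_{n\to\infty}\frac{\E S_n}{n}=\critFE\qquad\text{for every $\lambda\in(0,\infty)$.}
\end{equation}
Hoffman, Johnson, and Junge proved this \cite[Theorem~1.1]{HJJ} by encoding odometers as paths in a $(2+1)$-dimensional process called \emph{layer percolation}. They also showed that $S_n/n$ is exponentially concentrated. Forien then proved \eqref{eq:density} without layer percolation \cite[Theorem~2]{F}, using a superadditivity property of $S_n$. His method bounds the lower tail exponentially but not the upper tail, and he asked for a simple proof of the latter bound \cite[Section~2.5]{F}. Any proof of Theorem~\ref{thm:mix} must face this question, since \eqref{eq:upper} with $\sigma_0$ empty implies the upper tail bound.

We use \eqref{eq:density} only to name a constant. Starting from the standard facts in Section~\ref{sec:sitewise}, we prove Theorem~\ref{thm:mix} with $\critFE$ replaced by
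\begin{equation}\label{eq:rho}
  \rho:=\sup_{n\geq1}\frac{\E S_n}{n+1}\in[0,1],
\end{equation}
and we show that $\E S_n/n\to\rho$. Then \eqref{eq:density}, which is also an input to \cite{HJJM} and which we do not reprove, says that $\rho=\critFE$. No quantitative estimate on ARW is quoted.

\subsection{Mixing time: earlier results and methods}

Levine and Liang showed that stabilizing one active particle per site gives an exact sample from $\pi$, and they deduced that $(1+o(1))n$ steps suffice for mixing \cite{LL}. The proof of Theorem~\ref{thm:mix} in \cite{HJJM}, the only one we know of, has two parts. In the first, a preemptive abelian property and a ``street-sweeper'' coupling show that the chain is mixed once its particles are likely to visit every site. The second part shows that $(\critFE+\epsilon)n$ particles do so. It draws on much of \cite{HJJ}: the correspondence between extended odometers and infection paths, the concentration of the minimal odometer, estimates for branching processes with immigration, and the exponential upper bound on the height of infection paths.

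More recently, Johnson, Junge, and Meisel transferred the concentration bounds of \cite{HJJ} to subintervals, by a union bound over the number of particles entering at each end \cite[Section~3]{JJM}; see also \cite[Section~4]{HRS}. Our Lemmas~\ref{lem:restrict} and~\ref{lem:intervals} follow their argument.

\subsection{Methods of the new proof}

From \cite{HJJM} we keep the plan of showing that every site is visited and that this forces mixing. The second statement holds on general graphs. Let $V$ be finite, and let particles jump according to a Markov kernel $Q$ on $V\cup\{z\}$ for which the sink $z$ is absorbing and every state can be reached from every site of $V$. Let $G(x,v)$ be the expected number of visits to $v$ by a $Q$-walk from $x$. Write $\mu(\sigma)$ for the law of the stabilization of $\sigma$, and $p_v(\sigma)$ for the probability that $v$ never holds an active particle during this stabilization. The following variant of \cite[Theorem~1.2]{HJJM} is our mixing criterion.

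\begin{thm}\label{thm:green}
Every configuration $\sigma$ satisfies
\[
  \tvnorm{\mu(\sigma)-\pi}\leq\sum_{x,v\in V}G(x,v)\,p_v(\sigma).
\]
\end{thm}

The reason is that $x\mapsto\mu(\sigma+\delta_x)$ is harmonic at $v$ up to an error $p_v(\sigma)$. This is akin to the one-particle case of \cite[Lemma~3.3]{HJJM}, but it needs only the ordinary abelian property, and summing it against $G$ replaces the street-sweeper coupling.

To show that a site $v$ is visited, we let each particle that ends up asleep walk on to the sink as a \emph{ghost}. This device is due to Lawler, Bramson, and Griffeath \cite{LBG} and was applied to ARW by Shellef \cite{Sh}. Each completed trajectory hits $v$ with probability at least $1/2$, so about $(\rho+\epsilon)n/2$ or more of them do. If no subinterval ends up overcrowded, the ghosts account for at most about $\rho n/2$ of these hits. The others are real visits.

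It remains to bound the upper tail of $S_n$, and this is the main new step. Cut the interval at its midpoint. For each fixed inflow from the midpoint, the two halves are independent and stationary. The inflow is of order $n^2$, but $g^2$ extra particles at the edge of a half raise its final count by only $O(g)$. So only $O(n^2/g^2)$ inflows need to be examined, and $\E e^{S_n/g}$ is submultiplicative up to a power of $n/g$. Because this loss depends only on the ratio $n/g$, a law of large numbers with no rate is enough to start an induction. Summing exponential moments over the flows between blocks goes back to Basu, Ganguly, and Hoffman \cite{BGH}, and subadditivity with small errors is classical \cite{dBE}. The law of large numbers and the lower tail come from Forien's argument, which we reproduce (Lemmas~\ref{lem:monotone} and~\ref{lem:super}).

\subsection{Organization}

Section~\ref{sec:sitewise} recalls the sitewise construction, and Section~\ref{sec:general} proves Theorem~\ref{thm:green}. In Section~\ref{sec:dim1} we deduce Theorem~\ref{thm:mix} from the concentration of $S_n$ and then prove that concentration.

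\section{The sitewise construction}\label{sec:sitewise}

Write $\abs{\sigma}$ for the number of particles in $\sigma$, and call $\sigma$ \emph{active} if none of them sleeps. Let $\delta_x$ be one active particle at $x$, with $\delta_z=0$, and let $1_V=\sum_{x\in V}\delta_x$. Adding a particle wakes a sleeping one, so that $\s+1=2$. We write $\preceq$ for stochastic domination.

Each site $v$ carries an infinite stack of instructions, all independent. An instruction is ``sleep'' with probability $\lambda/(1+\lambda)$ and ``jump to $w$'' with probability $Q(v,w)/(1+\lambda)$. To \emph{topple} $v$ is to execute its first unused instruction. A sleep instruction has no effect when $v$ holds two or more particles. A toppling is \emph{legal} if $v$ is \emph{unstable}, meaning that it holds an active particle. It is \emph{acceptable} if $v$ holds any particle, which is first woken if necessary. The \emph{odometer} of a sequence of topplings counts the topplings at each site. We use four standard facts.

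\begin{description}
\item[abelian property] For fixed stacks and $U\subseteq V$, all legal sequences of topplings in $U$ that leave no unstable site in $U$ have the same odometer and the same result \cite[Section~2.2]{R}. For $U=V$ the result is the \emph{stabilization} $\Stab\sigma$, which has law $\mu(\sigma)$. We say that $\sigma$ \emph{visits} $v$ if $v$ is toppled along the way, or equivalently if $v$ is ever unstable.

A legal toppling that takes $\sigma$ to $\sigma'$ is also legal for $\sigma+\delta_x$ and takes it to $\sigma'+\delta_x$. Hence active particles may be added at the start or in the middle of a stabilization with the same result, and adding them can only enlarge the set of visited sites.

\item[least action] An acceptable sequence that stabilizes $\sigma$ topples each site at least as often as a legal one \cite[Lemma~2.1]{R}. It therefore sends at least as many particles to the sink.

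\item[Markov property] Suppose that a toppling procedure decides what to topple and when to stop using only the instructions already executed. When it stops, the unused instructions are independent of the past and have their original law \cite[Proposition~4]{LS}.

\item[exact sampling] For every $\sigma$ we have $\mu(\sigma+1_V)=\pi$ \cite[Theorem~1]{LL}. Indeed, the particles in excess of $1_V$ are never alone, so they can be legally walked to the sink. Thus $\mu(\sigma+1_V)=\mu(1_V)$, and taking $\sigma=\delta_x$ shows that this law is stationary.
\end{description}

The next two lemmas are known consequences of these facts.

\begin{lemma}[{\cite[Lemma~7]{F}}]\label{lem:monotone}
If $\sigma$ and $\tau$ are active, then $\abs{\Stab\sigma}\preceq\abs{\Stab(\sigma+\tau)}$. In particular, $\abs{\Stab\sigma}\preceq S_n$ for every active $\sigma$ on $\ii{1,n}$.
\end{lemma}

\begin{proof}
Starting from $\sigma+\tau$, walk the particles of $\tau$ to the sink one by one using acceptable topplings. This leaves $\sigma$, which we stabilize legally. By the Markov property the result has law $\mu(\sigma)$, and by least action it has at most $\abs{\Stab(\sigma+\tau)}$ particles. For the last claim, take $\tau=1_V$.
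\end{proof}

For an interval $I\subseteq\ii{1,n}$, let $\Stab^I$ denote stabilization using the stacks in $I$, with particles discarded when they leave $I$.

\begin{lemma}[{\cite[Section~3]{JJM}}]\label{lem:restrict}
Let $I=\ii{x,y}\subseteq\ii{1,n}$. Suppose that during the stabilization of $\sigma$ there are $a$ jumps into $I$ from the left and $b$ from the right. Then $(\Stab\sigma)|_I=\Stab^I(\sigma|_I+a\delta_x+b\delta_y)$.
\end{lemma}

\begin{proof}
Seen from $I$, the stabilization consists of legal topplings interspersed with $a$ additions of an active particle at $x$ and $b$ at $y$. By the abelian property, these additions may be made first.
\end{proof}

\section{A bound on general graphs}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Fix a set $A$ of stable configurations, and put $F(x)=\mu(\sigma+\delta_x)(A)$ for $x\in V\cup\{z\}$. We claim that
\begin{equation}\label{eq:harmonic}
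  \abs{F(v)-QF(v)}\leq p_v(\sigma)\qquad\text{for all $v\in V$.}
\end{equation}
Starting from $\sigma$, legally topple the sites other than $v$ until they are all stable, and call the result $\xi$. The same topplings take $\sigma+\delta_x$ to $\xi+\delta_x$. By the Markov property,
\[
  F(x)=\E\bigl[\mu(\xi+\delta_x)(A)\bigr]\qquad\text{for all $x\in V\cup\{z\}$.}
\]
With probability $1-p_v(\sigma)$, the site $v$ is unstable in $\xi$. In that case $\xi+\delta_v$ has at least two particles at $v$, and toppling $v$ up to its first jump instruction yields $\xi+\delta_w$ with probability $Q(v,w)$. So $\mu(\xi+\delta_v)=\sum_wQ(v,w)\mu(\xi+\delta_w)$ outside an event of probability $p_v(\sigma)$, and taking expectations gives \eqref{eq:harmonic}.

The function $F-F(z)$ vanishes at the sink and $G=(\mathrm{Id}-Q|_{V\times V})^{-1}$, so
\[
  F(x)-F(z)=\sum_{v\in V}G(x,v)\bigl(F(v)-QF(v)\bigr).
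\]
Since $A$ was arbitrary, \eqref{eq:harmonic} yields
\[
  \tvnorm{\mu(\sigma+\delta_x)-\mu(\sigma)}\leq\sum_{v\in V}G(x,v)\,p_v(\sigma).
\]
Now add a particle at each $x\in V$ in turn, applying this bound each time. The additions do not increase any $p_v$, and they end at $\mu(\sigma+1_V)=\pi$. The triangle inequality completes the proof.
\end{proof}

\section{Mixing on the interval}\label{sec:dim1}

For the rest of the paper $V=\ii{1,n}$, the kernel $Q$ is that of simple random walk, and $\rho$ is given by \eqref{eq:rho}. As in \cite{HJJM}, \emph{w.o.p.}\ (with overwhelming probability) means with probability at least $1-Ce^{-cn}$. Here $c,C>0$ depend only on $\lambda$ and on the parameters $\epsilon,\gamma$ below. Adjusting $c$ and $C$ lets us ignore finitely many $n$ and take union bounds over polynomially many events.

\begin{prop}\label{prop:conc}
For every $\epsilon>0$, we have $\abs{S_n-\rho n}<\epsilon n$ w.o.p.
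\end{prop}

Since $0\leq S_n\leq n$, the proposition gives $\E S_n/n\to\rho$, and so $\rho=\critFE$ by \eqref{eq:density}.

Both subsections below use the following construction. Label the particles of $\sigma$ and stabilize it, choosing the particle to move by any fixed rule. Then extend the path of each remaining particle by an independent simple random walk run until the sink, called its \emph{ghost}. At every jump, the past determines which particle moves and a fresh fair coin determines its direction. Hence the \emph{completed paths} are independent simple random walks, started from the particles of $\sigma$ and stopped at the sink.

\begin{lemma}\label{lem:jumps}
Let $\abs{\sigma}\leq2n$, and let $J_v$ be the number of jumps from $v$ during the stabilization of $\sigma$. Then $\P(J_v>5n^2)\leq e^{-n}$.
\end{lemma}

\begin{proof}
A walk leaving $v$ reaches the sink before returning with probability $\frac12\bigl(\frac1v+\frac1{n+1-v}\bigr)\geq\frac1n$. So the number of jumps from $v$ along one completed path is dominated by a geometric variable $\Gamma\geq1$ of mean $n$, and
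\[
  \E e^{\Gamma/(2n)}=\frac{1/n}{e^{-1/(2n)}-1+1/n}\leq2.
\]
By independence and Markov's inequality, $\P(J_v>5n^2)\leq2^{2n}e^{-5n/2}\leq e^{-n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mix} from Proposition~\ref{prop:conc}}

We first check that no subinterval ends up overcrowded.

\begin{lemma}\label{lem:intervals}
Let $\gamma>0$, and let $\sigma$ be active with $\abs{\sigma}\leq2n$. Then w.o.p.\ every interval $I\subseteq V$ contains at most $\rho\abs{I}+\gamma n$ particles of $\Stab\sigma$.
\end{lemma}

\begin{proof}
Only intervals $I=\ii{x,y}$ with $\abs{I}\geq\gamma n$ can violate the bound. For such an $I$ and fixed $a,b\geq0$, Lemma~\ref{lem:monotone} gives
\[
  \abs{\Stab^I(\sigma|_I+a\delta_x+b\delta_y)}\preceq S_{\abs{I}}.
\]
By Proposition~\ref{prop:conc}, the left side is at most $(\rho+\gamma)\abs{I}$ w.o.p. A union bound makes this simultaneous over all such $I$ and all $a,b\leq5n^2$. By Lemma~\ref{lem:jumps}, w.o.p.\ the true inflows into every interval lie in this range. Now apply Lemma~\ref{lem:restrict}.
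\end{proof}

\begin{prop}\label{prop:visit}
Let $0<\epsilon\leq1$ and $k=\ceil{(\rho+\epsilon)n}$, and let $\tau=\delta_{u_1}+\cdots+\delta_{u_k}$ with uniform or central driving. For each $v\in V$, the configuration $\tau$ visits $v$ w.o.p.
\end{prop}

\begin{proof}
Stabilize $\tau$. Let $W$ be the number of completed paths that meet $v$, and let $W'$ be the number of ghosts that meet $v$. If $W>W'$, then some particle is at $v$ during the stabilization. Since $\tau$ is active, $v$ is then visited. Put $\gamma=\epsilon/8$.

A walk from $x$ meets $v$ before the sink with probability
\[
  h(x)=\min\Bigl\{\frac xv,\ \frac{n+1-x}{n+1-v}\Bigr\}.
\]
We have $\sum_{x\in V}h(x)=(n+1)/2$ and $h(\ceil{n/2})\geq1/2$. So under either driving, $W$ is binomial with $k$ trials and success probability at least $1/2$. By Hoeffding's inequality,
\[
  W\geq\frac{(\rho+\epsilon)n}{2}-\gamma n\quad\text{w.o.p.}
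\]

Let $X$ be the set of sites occupied in $\Stab\tau$. Given $X$, the variable $W'$ is a sum of at most $n$ independent indicators, with mean $\sum_{x\in X}h(x)$. Each level set $I_s=\{x\in V: h(x)>s\}$ is an interval. As $k\leq2n$, Lemma~\ref{lem:intervals} applies conditionally on $\tau$ and shows that w.o.p.
\[
  \sum_{x\in X}h(x)=\int_0^1\abs{X\cap I_s}\,ds\leq\int_0^1\bigl(\rho\abs{I_s}+\gamma n\bigr)\,ds=\frac{\rho(n+1)}{2}+\gamma n.
\]
Hoeffding's inequality now gives $W'\leq\rho(n+1)/2+2\gamma n$ w.o.p. Therefore $W-W'\geq\gamma n-1/2$ w.o.p., and this is positive for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Recall that $\rho=\critFE$. For \eqref{eq:upper} we may assume $\epsilon\leq1$. Take $k$ and $\tau$ as in Proposition~\ref{prop:visit}, so that $t\geq k$. Given the driving sequence, $\sigma_t$ has law $\mu(\sigma_0+\delta_{u_1}+\cdots+\delta_{u_t})$ by the abelian property. A legal sequence for $\tau$ stays legal in the presence of further particles, active or asleep \cite[Section~2.2]{R}, so
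\[
  p_v(\sigma_0+\delta_{u_1}+\cdots+\delta_{u_t})\leq p_v(\tau).
\]
Also $\sum_vG(x,v)=x(n+1-x)\leq n^2$. Applying Theorem~\ref{thm:green} and averaging over the driving sequence,
\[
  \tvnorm{\P(\sigma_t\in\cdot)-\pi}\leq n^3\max_{v\in V}\P(\text{$\tau$ does not visit $v$}).
\]
Proposition~\ref{prop:visit} now gives \eqref{eq:upper}.

If $\sigma_0$ is empty and $t<(\rho-\epsilon)n$, then $\sigma_t$ has fewer than $(\rho-\epsilon)n$ particles. By Proposition~\ref{prop:conc}, the set of such configurations has $\pi$-measure at most $Ce^{-cn}$. This proves \eqref{eq:lower}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conc}}

Both tails are obtained by cutting the interval at one site. Whenever $n=\ell+m+1$, we take the cut site to be $v=\ell+1$, so that the two \emph{sides} of $v$ have lengths $\ell$ and $m$. The lower tail follows Forien.

\begin{lemma}[{\cite[Proposition~1]{F}}]\label{lem:super}
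For $\ell,m\geq1$ we have $S_\ell+S_m'\preceq S_{\ell+m+1}$, where $S_m'$ is a copy of $S_m$ independent of $S_\ell$.
\end{lemma}

\begin{proof}
In \emph{system $k$}, every instruction at $v$ after the $k$th is replaced by a jump straight to the sink. Let $Z_k$ be the number of particles left when $1_V$ is stabilized in system $k$. By exact sampling, $Z_0$ is distributed as $S_\ell+S_m'$. Almost surely $Z_k=\abs{\Stab1_V}$ for all large $k$. It therefore suffices to show that $Z_{k-1}\preceq Z_k$, and we do so conditionally on the $k$th instruction at $v$. By symmetry, assume that it is a sleep instruction or a jump to the right.

Run systems $k-1$ and $k$ together, always toppling the leftmost unstable site, until the $k$th toppling of $v$ is due. If they stabilize first, then $Z_{k-1}=Z_k$. Otherwise, all particles to the right of $v$ are active at this moment. Indeed, a particle falls asleep at $x$ only when no active particle lies to its left, and none can get there without waking it.

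If the instruction is a sleep instruction, the two sides go on to evolve identically in both systems, and $v$ ends empty in system $k-1$. Thus $Z_{k-1}\leq Z_k$. If it is a jump to the right, then after this toppling $v$ acts as a sink in both systems, and they differ only by an extra active particle at $v+1$ in system $k$. The two sides now stabilize independently with fresh instructions. Lemma~\ref{lem:monotone}, applied to the right side, gives the domination.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}, lower tail]
Choose $\ell$ with $\E S_\ell\geq(\rho-\epsilon/2)(\ell+1)$. By Lemma~\ref{lem:super}, $S_n$ dominates a sum of $\floor{(n-1)/(\ell+1)}$ independent copies of $S_\ell$. The summands lie in $[0,\ell]$, and the sum has mean at least $(\rho-\epsilon/2)n-(\ell+1)$. By Hoeffding's inequality, $S_n>(\rho-\epsilon)n$ w.o.p.
\end{proof}

As $\epsilon$ is arbitrary, it follows that $\E(\rho-S_n/n)^+\to0$. Since $\E S_n\leq\rho(n+1)$, we also get $\E(S_n/n-\rho)^+\to0$. Hence
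\begin{equation}\label{eq:lln}
  S_n/n\to\rho\quad\text{in probability.}
\end{equation}

We now upgrade \eqref{eq:lln} to an exponential bound on the upper tail. For an integer $g\geq2$ to be chosen later, set
\[
  \phi(n)=\E e^{S_n/g}.
\]
On $V=\ii{1,n}$, let $Y_a=\abs{\Stab(1_V+a\delta_1)}$, using the same stacks for all $a\geq0$. By exact sampling, each $Y_a$ is distributed as $S_n$. The key point is that $g^2$ consecutive values of $a$ cost only a constant factor more than one.

\begin{lemma}\label{lem:window}
For $n\geq g$ and $a\geq0$,
\[
  \E\max_{0\leq i\leq g^2}e^{Y_{a+i}/g}\leq e^3\phi(n).
\]
\end{lemma}

\begin{proof}
Stabilize $1_V+a\delta_1$, leaving $Y_a$ particles. Then add $g^2$ particles at site $1$, one at a time. Move each new particle for as long as it is in $\ii{1,g-1}$ and shares its site with another particle, and make no other topplings. These topplings are legal. Each new particle stops at the sink, at site $g$, or at a previously empty site of $\ii{1,g-1}$. The last outcome occurs fewer than $g$ times, because occupied sites stay occupied. Let $B$ be the number of new particles that stop at $g$.

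Once the $i$th new particle has stopped, $V$ holds at most $Y_a+g+B$ particles. By the abelian property, stabilizing from that state would leave exactly $Y_{a+i}$ of them. Hence
\[
  \max_{0\leq i\leq g^2}Y_{a+i}\leq Y_a+g+B.
\]
By gambler's ruin, each new particle stops at $g$ with probability at most $1/g$, whatever has happened before it is added. Using $e^{1/g}-1\leq2/g$, we get
\[
  \E\bigl[e^{B/g}\bigm|Y_a\bigr]\leq\Bigl(1+\frac{e^{1/g}-1}{g}\Bigr)^{g^2}\leq e^2.
\]
The two displays and $\E e^{Y_a/g}=\phi(n)$ prove the lemma.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $K_0=1+36e^7$. If $\ell,m\geq g$ and $n=\ell+m+1$, then
\[
  \phi(n)\leq K_0\,(n/g)^4\,\phi(\ell)\,\phi(m).
\]
\end{lemma}

\begin{proof}
For each side $I$ of $v$, let $x$ be its endpoint next to $v$, and put
\[
  M_I=\max_{0\leq a\leq5n^2}\abs{\Stab^I(1_I+a\delta_x)}.
\]
The range of $a$ is covered by at most $6(n/g)^2$ windows of length $g^2$. Summing Lemma~\ref{lem:window} over the windows, after a reflection for the left side, gives
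\[
  \E e^{M_I/g}\leq6e^3(n/g)^2\phi(\abs{I}).
\]
The two variables $M_I$ use disjoint stacks, so they are independent.

Now stabilize $1_V$. If $J_v\leq5n^2$, then by Lemma~\ref{lem:restrict} at most $M_I$ particles remain on each side $I$, and at most one remains at $v$. The event $J_v>5n^2$ contributes at most $e^{n/g}e^{-n}\leq1$ to $\phi(n)$, by Lemma~\ref{lem:jumps}. Therefore
\[
  \phi(n)\leq1+e\cdot36e^6(n/g)^4\phi(\ell)\phi(m).
\]
The lemma follows because $\phi\geq1$ and $n\geq g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}, upper tail]
Let $K=3^8K_0$ and $\psi(n)=K(n/g)^4\phi(n)$. If $n=\ell+m+1$ with $\ell,m\geq\max\{g,n/3\}$, then $n^8\leq3^8\ell^4m^4$, and Lemma~\ref{lem:sub} gives
\begin{equation}\label{eq:submult}
  \psi(n)\leq\psi(\ell)\psi(m).
\end{equation}
Since $K$ is an absolute constant, we can first choose an integer $L\geq2$ with $2K(2L)^4\leq e^{\epsilon L}$. By \eqref{eq:lln}, we can then choose $g\geq2$ so that
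\[
  \P\bigl(S_n>(\rho+\epsilon)n\bigr)\leq e^{-2L}\qquad\text{for all $n\geq g$.}
\]
We show by induction that
\begin{equation}\label{eq:induction}
  \psi(n)\leq e^{(\rho+2\epsilon)n/g}\qquad\text{for all $n\geq Lg$.}
\end{equation}
If $Lg\leq n\leq2Lg$, then $e^{S_n/g}\leq e^{2L}$, so $\phi(n)\leq e^{(\rho+\epsilon)n/g}+1$. Thus
\[
  \psi(n)\leq2K(2L)^4e^{(\rho+\epsilon)n/g}\leq e^{\epsilon L}e^{(\rho+\epsilon)n/g}\leq e^{(\rho+2\epsilon)n/g}.
\]
If $n>2Lg$, take $\ell=\floor{(n-1)/2}$ and $m=\ceil{(n-1)/2}$. Both are at least $Lg$ and at least $n/3$, so \eqref{eq:induction} for $n$ follows from \eqref{eq:submult} and the inductive hypothesis.

Finally, for $n\geq Lg$ we have $\phi(n)\leq\psi(n)$. Markov's inequality and \eqref{eq:induction} give
\[
  \P\bigl(S_n\geq(\rho+3\epsilon)n\bigr)\leq e^{-\epsilon n/g}.
\]
Here $L$ and $g$ depend only on $\lambda$ and $\epsilon$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof.
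\end{proof}

\begin{thebibliography}{HJJM25}

\bibitem[BGH18]{BGH}
R.~Basu, S.~Ganguly, and C.~Hoffman, \emph{Non-fixation for conservative stochastic dynamics on the line}, Comm. Math. Phys. \textbf{358} (2018), 1151--1185.

\bibitem[BTW87]{BTW}
P.~Bak, C.~Tang, and K.~Wiesenfeld, \emph{Self-organized criticality: An explanation of the $1/f$ noise}, Phys. Rev. Lett. \textbf{59} (1987), 381--384.

\bibitem[dBE52]{dBE}
N.~G. de~Bruijn and P.~Erd\H{o}s, \emph{Some linear and some quadratic recursion formulas.~II}, Indag. Math. \textbf{14} (1952), 152--163.

\bibitem[For25]{F}
N.~Forien, \emph{A new proof of superadditivity and of the density conjecture for Activated Random Walks on the line}, arXiv:2502.02579, 2025.

\bibitem[HJJ24]{HJJ}
C.~Hoffman, T.~Johnson, and M.~Junge, \emph{The density conjecture for activated random walk}, arXiv:2406.01731, 2024.

\bibitem[HJJM25]{HJJM}
C.~Hoffman, T.~Johnson, M.~Junge, and J.~Meisel, \emph{Cutoff for activated random walk}, arXiv:2501.17938, 2025.

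\bibitem[HRS26]{HRS}
C.~Hoffman, J.~Richey, and H.~Son, \emph{Local density of activated random walk on $\ZZ$}, arXiv:2601.07816, 2026.

\bibitem[JJM26]{JJM}
T.~Johnson, M.~Junge, and J.~Meisel, \emph{Stationary activated random walk: regularity, heavy tails, and remixing}, arXiv:2609.31843, 2026.

\bibitem[LBG92]{LBG}
G.~F. Lawler, M.~Bramson, and D.~Griffeath, \emph{Internal diffusion limited aggregation}, Ann. Probab. \textbf{20} (1992), 2117--2140.

\bibitem[LL21]{LL}
L.~Levine and F.~Liang, \emph{Exact sampling and fast mixing of activated random walk}, arXiv:2110.14008, 2021.

\bibitem[LS21]{LS}
L.~Levine and V.~Silvestri, \emph{How far do activated random walkers spread from a single source?}, J. Stat. Phys. \textbf{185} (2021); arXiv:2011.02535.

\bibitem[Rol20]{R}
L.~T. Rolla, \emph{Activated random walks on $\ZZ^d$}, Probab. Surv. \textbf{17} (2020), 478--544.

\bibitem[RSZ19]{RSZ}
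L.~T. Rolla, V.~Sidoravicius, and O.~Zindy, \emph{Universality and sharpness in activated random walks}, Ann. Henri Poincar\'e \textbf{20} (2019), 1823--1835.

\bibitem[She10]{Sh}
E.~Shellef, \emph{Nonfixation for activated random walks}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{7} (2010), 137--149.

\end{thebibliography}

\end{document}
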